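\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\AG}{\overline{\mathcal A/\mathcal G}}

\begin{document}

\title{SPIN NETWORKS AS SINGLE LOOPS AND A PLANCHEREL\\
THEOREM FOR THE LOOP TRANSFORM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the known correspondence between the ``connection'' and the ``loop''
representation, a spin network is a linear combination of many multiloops.
We show that one loop is enough. For every compact simple gauge group we
determine exactly which states arise, up to a factor, from a single Wilson loop
when auxiliary edges are integrated out. For $SU(N)$ they are all the rational
combinations of spin networks with given $N$-alities. It follows that the scalar
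product is an integral over single loops: there is a positive measure on loop
space for which the loop transform is unitary.\\
The proof rests on a calculus of supports for character expansions, on the Weyl
character formula for high powers of a holonomy, and on polynomial substitutes
for the delta function.
\end{abstract}

The {\it connection} representation \cite{AI,ALMMT} and the {\it loop}
representation \cite{LOOP} of quantum gravity are two ways of quantizing the
Wilson loop functionals
\begin{equation}
T_\alpha[A]=\chi(g_\alpha(A)) .
\end{equation}
Here $\alpha$ is a piecewise analytic loop in a connected analytic manifold
$\Sigma$ of dimension at least two, $g_\alpha(A)$ is the holonomy in a trivial
bundle, and $\chi$ is the character of a faithful irreducible unitary
representation $\rho$ of the gauge group $G$. We take $G$ to be a compact
connected Lie group with simple Lie algebra. Gravity is the case $G=SU(2)$,
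$\chi=\tr$. In the first representation a state is a vector of
$\cH=L^2[\AG,d\mu_0]$, where $\mu_0$ is the Ashtekar--Lewandowski measure. In
the second it is a function of loops. One passes from the first to the second by
the loop transform
\begin{equation}\label{LT}
\hat\psi(\alpha)=\langle T_\alpha,\psi\rangle
=\int_{\AG}d\mu_0(A)\,\overline{T_\alpha[A]}\,\psi(A).
\end{equation}

De Pietri \cite{DP} proved, for $SU(2)$, that this transform identifies the
spin-network bases \cite{RS,Baez} of the two representations. On the loop side,
a spin network with colors $n_e$ is a signed sum of $\prod_e n_e!$ multiloops.
The scalar product of the loop representation \cite{DPR} and Thiemann's inverse
transform \cite{Th} also go through linear combinations of this kind. They do
not express $\|\psi\|^2$ as an integral of $|\hat\psi(\alpha)|^2$, as
Plancherel's theorem does for the Fourier transform (see \cite{Gam} for the
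problem of a measure on loop space). Products of Wilson loops still span the
spin networks of a graph for the unitary, symplectic and odd orthogonal groups
\cite{Sen,Levy}. For most other groups even this fails: by Yu's classification
\cite{Yu}, unless $G$ is $SU(n)$, $Sp(n)$, $SO(2n+1)$ or $G_2$, some graph
carries inequivalent connections which no Wilson loop in any representation
distinguishes. What holds in general is the theorem of Lawton and Sikora
\cite{LS}: a polynomial which is invariant under the automorphisms preserving
$\chi$ is a {\it ratio} of polynomials in Wilson loops.

We obtain a much simpler correspondence by letting the loop leave the graph
along auxiliary loops, which we call {\it petals}. If the state does not depend
on the petals, (\ref{LT}) integrates over their holonomies. We are thus led to
the set $\cM$ of all functions of the form
\begin{equation}\label{M}
f(x_1,\dots,x_n)=c\int_{G^q}\chi\big(w(x_1,\dots,x_n,y_1,\dots,y_q)\big)\,dy ,
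\end{equation}
where $n,q\ge0$, $c$ is a positive rational number, and $w$ is {\it one} word in
the letters and their inverses. All group integrals use the normalized Haar
measure.\footnote{For $n=0$ these integrals are Fourier coefficients of word
measures \cite{PS,MP}.}

Let $Z$ be the center of $G$, and let $\Gamma$ be the group of automorphisms of
$G$ which preserve $\chi$. It contains the inner ones. A function on $G^n$ is
called:
({\bf i}) {\it invariant}, if it is unchanged by the diagonal action of $\Gamma$;
({\bf ii}) {\it homogeneous}, if there are characters $\zeta_i$ of $Z$ such that
$x_i\mapsto zx_i$ multiplies it by $\zeta_i(z)$;
({\bf iii}) {\it rational}, if it is a rational linear combination of products
$\prod_i\pi_i(x_i)_{a_ib_i}$ of matrix elements of irreducible representations,
taken in bases where the Chevalley generators have rational matrices.
For $SU(N)$, (iii) means a polynomial in the matrix entries with rational
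coefficients. The $SU(2)$ spin networks of \cite{DP} have all three properties.

\begin{theorem}\label{one}
A function on $G^n$ belongs to $\cM$ if and only if it is invariant, homogeneous
and rational.
\end{theorem}

Every $T_\alpha$ lies in the subspace $\cH^\Gamma$ of $\Gamma$-invariant states,
so the loop transform vanishes on its orthogonal complement. One has
$\cH^\Gamma=\cH$ exactly when $\Gamma$ contains only inner automorphisms. This is
the case for the defining representation of $SU(N)$, and for every $\rho$ when
the Dynkin diagram has no symmetry. We give the set $\mathcal L$ of loops the
$\sigma$-algebra generated by the functions $\hat\psi$.

\begin{theorem}\label{two}
{\bf (a)} Let $s$ be an invariant, homogeneous and rational state on a graph.
There are a rational $c_s>0$ and single loops $\alpha_s^t$, $0<t<1$, such that,
for each $\psi\in\cH$,
\[
\hat\psi(\alpha_s^t)=c_s\,\langle s,\psi\rangle
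\qquad\mbox{for all but countably many $t$.}
\]
{\bf (b)} There is a positive measure $m$ on $\mathcal L$ such that the loop
transform is a unitary map of $\cH^\Gamma$ onto $L^2(\mathcal L,m)$. Thus, for
$\psi,\psi'\in\cH^\Gamma$,
\begin{equation}\label{Pl}
\langle\psi,\psi'\rangle=\int_{\mathcal L}
\overline{\hat\psi(\alpha)}\,\hat\psi'(\alpha)\,dm(\alpha),
\qquad
\psi=\int_{\mathcal L}\hat\psi(\alpha)\,T_\alpha\,dm(\alpha),
\end{equation}
the second integral being a weak one.\\
{\bf (c)} There is also a positive measure which satisfies (\ref{Pl}) and is
invariant under the analytic diffeomorphisms of $\Sigma$.
\end{theorem}

The basic tools are two consequences of Schur's lemma. We label the irreducible
representations by their highest weights $\mu$, with characters $\chi_\mu$ and
dimensions $d_\mu$. Then
\begin{equation}\label{schur}
\int\chi_\mu(g\,a\,g'a^{-1})\,da=\frac{\chi_\mu(g)\chi_\mu(g')}{d_\mu},
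\qquad
\int\chi_\mu(g\,aba^{-1}b^{-1})\,da\,db=\frac{\chi_\mu(g)}{d_\mu^2}.
\end{equation}
By the first identity $\cM$ is closed under products. It is clearly closed under
complex conjugation, substitution of words for the variables and integration of
a variable, and hence also under convolution. The difficulty in
Theorem~\ref{one} is to produce sums and signs.

For an $SU(2)$ spin network the word can be written down at once. Let
$\chi_{(n)}$ be the character of color $n$ (twice the spin), and let $\Pi_n$ be
the projector of $(\mathbb C^2)^{\otimes n}$ on its component of color $n$. We
have $\tr y^{n+2}=\chi_{(n+2)}(y)-\chi_{(n)}(y)$, and the color $n+2$ does not
occur in $(\mathbb C^2)^{\otimes n}$. Therefore
\begin{equation}\label{JW}
\int \tr(y^{n+2})\;y^{\otimes n}\,dy=-\frac{\Pi_n}{n+1}.
\end{equation}
Draw the spin network $s$ as in \cite{DP}, with its vertices decomposed into
trivalent ones. Each of its $E$ edges, virtual ones included, carries $n_e$
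strands and a projector $\Pi_{n_e}$. Now
(1) erase the projectors, so that the strands form $b$ loops;
(2) insert a new letter $y_e$ in all the strands of $e$, inverted in those which
run backwards;
(3) call $v_1,\dots,v_{b+E}$ the resulting $b$ words followed by the $E$ words
$y_e^{\,n_e+2}$;
(4) put $w=v_1\prod_{i\ge2}a_iv_ia_i^{-1}$, with further new letters $a_i$.
The $a$ integrals split $\tr w$ into $\prod_i\tr v_i$ by (\ref{schur}), and the
$y$ integrals restore the projectors by (\ref{JW}). Up to the sign fixed by the
binor conventions,
\begin{equation}
\int\tr w\;dy\,da=\pm\,2^{1-b-E}\prod_e\frac1{n_e+1}\;s .
\end{equation}

For general groups and states we need some standard notation and facts
\cite{Hum}. Let $W$ be the Weyl group, $\varepsilon$ its sign character, $Q$ the
root lattice and $\delta$ half the sum of the positive roots. The set $Q_+$ of
dominant elements of $Q$ labels the representations which are trivial on $Z$.
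Let $\lambda$ be the highest weight of $\rho$, and put $\phi=|\chi|^2$. If $h$ is
a virtual character, $h[\eta]$ denotes the coefficient of the weight $\eta$ in
its restriction to the maximal torus. Weyl's character formula gives
\begin{equation}\label{BK}
\int h\,\chi_\nu\,\overline{\chi_\mu}\;dg
=\sum_{\sigma\in W}\varepsilon(\sigma)\,h[\mu+\delta-\sigma(\nu+\delta)] .
\end{equation}
Let $\theta$ be the highest short root, so that $\theta^\vee$ is the highest
coroot, and let $\ell=1+\langle\delta,\theta^\vee\rangle$ be the Coxeter number.
The pairing of $\delta$ with any positive coroot lies strictly between $0$ and
$\ell$. So $\delta$ lies in an open alcove of the affine reflection group
$W\ltimes\ell Q$ and has trivial stabilizer in it:
\begin{equation}\label{alc}
\delta-\sigma\delta\in\ell Q\quad\Longrightarrow\quad\sigma=1 .
\end{equation}
Finally, let $p\ge0$ be a character which attains its maximum exactly on a
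subgroup $C$ of $Z$. The normalized measures $p^Jdg$ concentrate on $C$ (compare
\cite{Levy}), so for every $\mu$ trivial on $C$
\begin{equation}\label{conc}
\int p^J\chi_\mu\,dg\Big/\int p^Jdg\;\longrightarrow\;d_\mu
\qquad(J\to\infty).
\end{equation}
This applies to $p=|1+\chi|^2$ with $C=\{1\}$. Since the Lie algebra is simple,
it also applies to $p=|\chi_\omega|^2$ with $C=Z$, for any $\omega\ne0$. In
particular $|\chi_\omega|^{2J}$ contains any given finite subset of $Q_+$ when
$J$ is large.

We first control which characters occur in an element of $\cM$, disregarding
their coefficients. Call a finite set $R$ of $r$-tuples of labels
{\it realizable} if $\cM$ contains a function
\begin{equation}\label{real}
\sum_{(\mu_1,\dots,\mu_r)\in R}c_{\vec\mu}\;
\chi_{\mu_1}(g_1)\cdots\chi_{\mu_r}(g_r)
\end{equation}
with all $c_{\vec\mu}$ rational and nonzero. After convolving the function with
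itself on $G^r$, we may assume that all $c_{\vec\mu}$ are positive. The set
$\{\lambda\}$ is realizable. So is the set of labels occurring in $\phi^J$; hence
every finite subset of $Q_+$ lies in a realizable subset of $Q_+$. The rules
below are modelled on the primitive positive definitions of constraint
satisfaction theory \cite{BJK}.

\begin{lemma}[rules]\label{rules}
Cartesian products and coordinate projections of realizable sets are realizable.
Let $R$ be realizable, let $h\in\cM$ be a virtual character, and choose finitely
many indices $i_j$ and integers $k_j$. Then the subset of $R$ defined by
\begin{equation}\label{sel}
\int h(g)\prod_j\chi_{\mu_{i_j}}(g^{k_j})\,dg\ne0
\end{equation}
is realizable.
\end{lemma}

\begin{proof}
For a Cartesian product, multiply the two functions. To project out $\mu_i$, set
$g_i=1$; positive coefficients cannot cancel. For the last claim, replace each
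$g_i$ in (\ref{real}) by $g_i\prod_{j:\,i_j=i}a_jg^{k_j}a_j^{-1}$, multiply by
$h(g)$, and integrate over $g$ and the $a_j$. By (\ref{schur}), $c_{\vec\mu}$ is
multiplied by the integer in (\ref{sel}) and by $\prod_j1/d_{\mu_{i_j}}$.
\end{proof}

Equality of two labels is a condition of the form (\ref{sel}). We can therefore
require chosen entries of a realizable set to lie in another realizable set.

The next two lemmas use high powers of one group element, which behave like
independent elements of a maximal torus (compare \cite{Rains}).

\begin{lemma}[scaling]\label{scale}
If a set $X$ of labels is realizable, so is $\{(\nu,K\nu):\nu\in X\}$ for every
sufficiently large integer $K$.
\end{lemma}

\begin{proof}
The $K$-th power of a function with positive coefficients realizing $X$ realizes
a set $Y$ which contains every $K\nu$. On pairs $(\nu,\mu)\in X\times Y$ impose
\[
\int\chi_\nu(g^K)\,\overline{\chi_\mu(g)}\,dg\neq0,\qquad
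\int\chi_\nu(g^{K-1})\,\chi_\nu(g)\,\overline{\chi_\mu(g)}\,dg\neq0 .
\]
For $\mu=K\nu$ both integrals equal $1$, since $K\nu$ is the highest weight
present and has coefficient $1$. Conversely, if both are nonzero, (\ref{BK})
gives weights $\eta,\eta'$ of $\chi_\nu$ and $\sigma,\sigma'\in W$ with
\[
\mu+\delta=K\eta+\sigma\delta=(K-1)\eta'+\sigma'(\nu+\delta).
\]
Then $(K-1)(\eta-\eta')=\sigma'(\nu+\delta)-\sigma\delta-\eta$ is bounded
independently of $K$. For large $K$ this forces $\eta=\eta'$, and hence
$|\sigma^{-1}\eta+\delta|=|\nu+\delta|$. The only weight of $\chi_\nu$ with this
property is $\nu$ \cite[\S13.4]{Hum}, so $\eta=\sigma\nu$. Thus
$\mu+\delta=\sigma(K\nu+\delta)$. Both $\mu+\delta$ and $K\nu+\delta$ are strictly
dominant, so $\mu=K\nu$.
\end{proof}

Apply the lemma to $X=\{\lambda\}$, with $K$ chosen so that $K\lambda\in Q$, and
project. We obtain a label $\kappa=K\lambda\in Q_+$, $\kappa\neq0$, with
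$\chi_\kappa\in\cM$. It is fixed from now on.

\begin{lemma}[exclusion]\label{nand}
There is a nonempty finite set $S\subset Q_+\setminus\{0\}$ such that
\[
\mathcal N=\{(0,0)\}\cup(S\times\{0\})\cup(\{0\}\times S)
\]
is realizable.
\end{lemma}

\begin{proof}
Let $\Lambda\in Q_+$ be the highest weight of $\phi$. It is self-dual, so the
convex hull of $W\Lambda$ is the unit ball of a norm $\|\cdot\|$. The character
$\phi^j$ contains $\chi_{j\Lambda}$, and all its weights are dominated by
$j\Lambda$. Therefore
\begin{equation}\label{poly}
\phi^j[\eta]\neq0\quad\Longleftrightarrow\quad\eta\in Q\mbox{ and }\|\eta\|\le j .
\end{equation}
For dominant $\xi$ one has $\|\xi\|=\max_i\xi^i/\Lambda^i$, where upper indices
denote coordinates in the basis of simple roots. The root system is irreducible,
so all these coordinates are positive for a nonzero dominant weight. Hence
$\|\xi_1+\xi_2\|>\|\xi_1\|$ whenever $\xi_1,\xi_2$ are dominant and $\xi_2\ne0$.

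The minimum of the norm on $Q_+\setminus\{0\}$ is a rational number $j/M$, with
$j,M$ positive integers. Let $S$ be the set where it is attained. By the
inequality just proved,
\begin{equation}\label{Ndef}
\mathcal N=\{(\xi_1,\xi_2)\in Q_+\times Q_+:\ M\|\xi_1+\xi_2\|\le j\}.
\end{equation}

Choose a realizable $X$ with $S\cup\{0\}\subset X\subset Q_+$, and $J$ such that
$\|\xi_1-\xi_2\|\le J$ on $X\times X$. For large $k$, Lemma~\ref{scale} realizes
the quadruples $(\xi_1,\xi_2,\nu_1,\nu_2)$ with
\[
\xi_1,\xi_2\in X,\qquad \nu_1=\ell(k+M)\xi_1,\qquad \nu_2=\ell(k-M)\xi_2 .
\]
Put $h(g)=\phi(g^{\ell k})^J\phi(g^\ell)^j$, which belongs to $\cM$. The weights
of $h$ lie in $\ell Q$, and so do $\nu_1$ and $\nu_2$. By (\ref{alc}), only
$\sigma=1$ contributes to (\ref{BK}), and
\[
\int h\,\chi_{\nu_2}\overline{\chi_{\nu_1}}\,dg
=h\big[\ell k(\xi_1-\xi_2)+\ell M(\xi_1+\xi_2)\big]
=\phi^J[\xi_1-\xi_2]\;\phi^j[M(\xi_1+\xi_2)] .
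\]
The last step holds for large $k$, because then the equation
$k\eta_1+\eta_2=k(\xi_1-\xi_2)+M(\xi_1+\xi_2)$, with $\eta_1\in Q$ and
$\|\eta_2\|\le j$, forces $\eta_1=\xi_1-\xi_2$. By (\ref{poly}) and (\ref{Ndef})
the integral is nonzero exactly on $\mathcal N$. Impose this condition and project
out $\nu_1$ and $\nu_2$.
\end{proof}

\begin{lemma}[a first sum]\label{sum}
For every $r\ge1$, the function $\chi_\kappa(g_1)+\dots+\chi_\kappa(g_r)$ belongs
to $\cM$.
\end{lemma}

\begin{proof}
Let $r\ge2$. Choose a realizable $X\supset S\cup\{0,\kappa\}$, and $J$ such that
$\kappa$ occurs in $|\chi_\omega|^{2J}$ for all $\omega\in S$. On tuples
$(\omega_1,\dots,\omega_r,\xi_1,\dots,\xi_r)\in X^{2r}$ impose
\[
(\omega_i,\omega_j)\in\mathcal N\ \ (i<j),\qquad
\int|\chi_{\omega_i}|^{2J}\,\overline{\chi_{\xi_i}}\,dg\ne0\ \ (1\le i\le r),\qquad
\int\overline{\chi_\kappa}\prod_i\chi_{\xi_i}\,dg\neq0 .
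\]
By the first condition at most one $\omega_i$ is nonzero. By the second,
$\omega_i=0$ implies $\xi_i=0$. By the third, exactly one $\xi_i$ is then nonzero,
and it equals $\kappa$. Each position $i$ occurs: take $\omega_i\in S$ and the
other $\omega_j$ equal to $0$. Projecting out the $\omega_i$, we find in $\cM$ a
function $\sum_ic_i\chi_\kappa(g_i)$ with positive rational $c_i$. The convolution
on $G^r$ of its $r$ cyclic permutations is
$d_\kappa^{1-r}c_1\cdots c_r\sum_i\chi_\kappa(g_i)$.
\end{proof}

To produce a sign we use the affine reflection which also underlies Kostant's
values of characters at a Coxeter element \cite{Kos}.

\begin{lemma}[a sign]\label{sign}
There is a word $w$ for which $\int\chi(w(y))\,dy$ is a negative rational number.
\end{lemma}

\begin{proof}
The root $\theta$ is the least nonzero element of $Q_+$ in the dominance order
\cite{Stem}. So $0$ and $W\theta$ are weights of every $\chi_\omega$ with
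$\omega\in Q_+\setminus\{0\}$, and they are the only weights of $\chi_\theta$. The
zero weight space of $\chi_\theta$ is spanned by the images of the weight spaces
of the simple roots, each of dimension at most one. Hence
$d_\theta\le|W\theta|+\operatorname{rank}G$. If $\omega\in Q_+\setminus\{0,\theta\}$,
the orbit $W\omega$ spans the space of weights, and therefore
$d_\omega\ge1+|W\theta|+\operatorname{rank}G>d_\theta$.

Let $\sigma_\theta$ be the reflection in $\theta$. Then
$\theta+\delta=\sigma_\theta\delta+\ell\theta$. By (\ref{alc}), the weight
$\theta+\delta-\sigma\delta$ lies in $\ell Q$ only for $\sigma=\sigma_\theta$. Since
$\chi_\theta$ is real, (\ref{BK}) gives
\begin{equation}\label{neg}
\int\phi(g^\ell)\,\chi_\theta(g)\,dg=-\phi[\theta]<0 .
\end{equation}

Take a realizable subset of $Q_+$ containing $\theta$, and impose
$\int|\chi_\omega|^{2J}\overline{\chi_\kappa}\,dg\ne0$ with $J$ large. This removes
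$0$ and keeps $\theta$. Let $\sum_\omega c_\omega\chi_\omega(g)$ realize the
resulting set, with all $c_\omega>0$. Replace $g$ by $g$ times $k$ commutators of
new letters, multiply by $\phi(g^\ell)$, and integrate over everything. By
(\ref{schur}), $\cM$ contains the rational constant
\[
\sum_\omega c_\omega\,d_\omega^{-2k}\int\phi(g^\ell)\,\chi_\omega(g)\,dg .
\]
For large $k$ the term $\omega=\theta$ dominates, so this constant is negative by
(\ref{neg}). The factor $c$ in (\ref{M}) is positive and rational, and the lemma
follows.
\end{proof}

\begin{lemma}\label{ring}
Every polynomial with rational coefficients in the functions $\chi_\kappa(u(x))$,
where $u$ runs over words, belongs to $\cM$.
\end{lemma}

\begin{proof}
Put $\tilde\chi=\chi_\kappa/d_\kappa$. By (\ref{schur}), the set of functions
$\int\tilde\chi(v(x,y))\,dy$, with $v$ a word, is closed under products. So it
contains every monomial in the $\tilde\chi(u(x))$. The label $\kappa$ is a faithful
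irreducible representation of $G/Z$. By Lemma~\ref{sign} applied to this group and
representation, the set also contains a negative rational constant. Hence a
positive integer multiple of the given polynomial is a finite sum, with
repetitions, of functions $\int\tilde\chi(v_i(x,y))\,dy$. Substitute $g_i=v_i$ in
Lemma~\ref{sum} and integrate over $y$.
\end{proof}

These polynomials see only the holonomies modulo $Z$. To reach all the states we
use them as delta functions.

\begin{lemma}[delta function]\label{delta}
Let $p$ and $C$ be as in (\ref{conc}), and let $Y$ be a finite set of labels
trivial on $C$. There is a polynomial $D$ in $p$, with rational coefficients, such
that $\int D(y)F(y)\,dy=F(1)$ for every matrix element $F$ of a representation in
$Y$.
\end{lemma}

\begin{proof}
The vectors $\big(\int p^J\chi_\mu\,dg\big)_{\mu\in Y}$, $J\ge0$, have integer
entries. Their real span is closed, so by (\ref{conc}) it contains
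$(d_\mu)_{\mu\in Y}$. This vector is rational, and so it lies in their rational
span. Thus there is a $D$ with $\int D\chi_\mu\,dg=d_\mu$ for all $\mu\in Y$. Since
$D$ is a class function, Schur's lemma shows that it acts as the identity in each
of these representations.
\end{proof}

\begin{lemma}[addition]\label{add}
Let $f,f'\in\cM$ be nonzero functions on $G^n$, homogeneous with the same
characters $\zeta_i$. Then $af+bf'\in\cM$ for all rational $a,b$.
\end{lemma}

\begin{proof}
Let $f$ and $f'$ come from the words $u$ and $v$. Since $\rho$ is faithful and
irreducible, it acts on $Z$ by a character of order $|Z|$. So the exponent sum of
$x_i$ is the same in $u$ and in $v$ modulo $|Z|$. The exponent sum of an
integrated letter is divisible by $|Z|$, for otherwise the integral would vanish.
Now treat all the letters of $u$ and $v$ as variables $x=(x_1,\dots,x_k)$. It
suffices to prove that $a\chi(u(x))+b\chi(v(x))\in\cM$ for all rational $a,b$.

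All the exponent sums of $w=u^{-1}v$ are divisible by $|Z|$. Hence
$F_x(y)=\chi\big(u(x)\,w(y)\big)$ is unchanged by $y_i\mapsto zy_i$. In each $y_i$
it is therefore a combination of matrix elements from a finite set $Y\subset Q_+$
which does not depend on $x$. Take $D$ from Lemma~\ref{delta}, with
$p=|\chi_\kappa|^2$. Then
\[
\int_{G^k}F_x(y)\Big[a\prod_iD(y_i)+b\prod_iD(x_i^{-1}y_i)\Big]dy
=aF_x(1)+bF_x(x)=a\chi(u(x))+b\chi(v(x)).
\]
The bracket belongs to $\cM$ by Lemma~\ref{ring}, and so does the left-hand side.
\end{proof}

It remains to find the linear span of $\cM$. The first step of the following proof
is the compact form of the separation argument of \cite{LS}.

\begin{lemma}[span]\label{span}
Every invariant finite linear combination $f$ of matrix elements of $G^n$ lies in
the complex span $\mathcal S$ of the elements of $\cM$ in $n$ variables.
\end{lemma}

\begin{proof}
The set $\Omega$ of tuples in $G^{n+2}$ which generate a dense subgroup has full
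measure \cite{Gel}. Suppose that all the functions $\chi(w)$ agree at two points
of $\Omega$. The two associated unitary representations of the free group have
the same character, so a unitary matrix conjugates one to the other. By density
this matrix normalizes $\rho(G)$, and so it induces an element of $\Gamma$. Thus
the $\chi(w)$ separate the $\Gamma$-orbits in $\Omega$.

Regard $f$ as a function on $G^{n+2}$. Since $\Gamma$ is compact, $\Omega$
contains compact invariant sets of measure arbitrarily close to one. On such a
set, the Stone--Weierstrass theorem approximates $f$ uniformly by polynomials in
the $\chi(w)$. We may truncate the approximations at $\sup|f|$, because the
uniform closure of these polynomials is a $C^*$-algebra. So $f$ is an $L^2$ limit
of polynomials in the $\chi(w)$. Integrating out the last two variables shows
that $f$ lies in the $L^2$ closure of $\mathcal S$.

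Take $D$ from Lemma~\ref{delta}, with $p=|1+\chi|^2$ and with $Y$ the set of labels
occurring in $f$. Define
\[
(\mathcal PF)(x)=\int F(x_1y_1,\dots,x_ny_n)\prod_iD(y_i)\,dy .
\]
The operator $\mathcal P$ is bounded on $L^2$, has finite rank, maps $\mathcal S$
into itself and fixes $f$. Hence
$f=\mathcal Pf\in\overline{\mathcal P\mathcal S}=\mathcal P\mathcal S\subset\mathcal S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
A function (\ref{M}) is homogeneous, and it is invariant because automorphisms
preserve the Haar measure. Duals and tensor products of the irreducible
representations decompose over $\mathbb Q$. So rationality is preserved by
products, by substitution of words, and by integration of a variable, which is
the projection on the trivial component. Hence (\ref{M}) is rational.

Conversely, let $f$ have the three properties. By Lemma~\ref{span} it is a complex
linear combination of elements of $\cM$. All these functions have rational
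coordinates in the Peter--Weyl basis, so the coefficients can be chosen rational.
Averaging over $Z^n$ against the characters $\zeta_i$ of $f$ removes the terms
with other characters. By Lemma~\ref{add} the remaining sum belongs to $\cM$. (The
zero function is $\int\chi(y)\,dy$.)
\end{proof}

We now return to the space $\cH$ and recall its structure \cite{ALMMT,Baez}:
({\bf i}) under $\mu_0$, the holonomies along the edges of a graph are independent
and Haar distributed, and the states which depend on a single graph are dense;
({\bf ii}) $\cH$ is the orthogonal sum of finite-dimensional spin-network spaces
$\cH_{\gamma,\vec\pi}$, indexed by the graphs $\gamma$ with nontrivial irreducible
representations on the edges, up to subdivision and reversal of edges;
({\bf iii}) after enlarging $\gamma$ to a connected graph and fixing the gauge on a
maximal tree, a state on $\gamma$ is a function of the holonomies $x_1,\dots,x_n$
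of based loops $\beta_1,\dots,\beta_n$, one for each edge outside the tree.
The words invariant, homogeneous and rational in Theorem~\ref{two} refer to this
function.

\begin{proof}[Proof of Theorem~\ref{two}]
Say that a family of loops $\alpha^t$, $0<t<1$, {\it represents} a vector $v$ if,
for each $\psi\in\cH$, one has $\hat\psi(\alpha^t)=\langle v,\psi\rangle$ for all but
countably many $t$.

(a) By Theorem~\ref{one}, $c_ss(x)=\int_{G^q}\chi(w(x,y))\,dy$ for some word $w$ and
some rational $c_s>0$. In a coordinate plane through the base point, choose $q$
disjoint acute sectors with apex at that point. Cut the $j$-th sector by parallel
segments $e_j^t$, $0<t<1$, and let the petal $p_j^t$ be the boundary of the
triangle with base $e_j^t$. Put
\[
\alpha_s^t=w(\beta_1,\dots,\beta_n,p_1^t,\dots,p_q^t).
\]

Let $\psi$ depend on a graph $\gamma'$. The segments $e_j^t$ are pairwise disjoint,
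so only countably many of them share an arc with $\gamma\cup\gamma'$. For every
other $t$, analyticity implies that each $e_j^t$ meets $\gamma\cup\gamma'$ in
finitely many points. Each petal then runs exactly once through an edge which
belongs neither to $\gamma\cup\gamma'$ nor to another petal. By (i), the
holonomies of the petals are Haar distributed, and they are independent of one
another and of the holonomies on $\gamma\cup\gamma'$. Integrating over them gives
$\hat\psi(\alpha_s^t)=c_s\langle s,\psi\rangle$. A general $\psi$ is the limit of a
sequence of such states, and the union of their exceptional sets is countable. So
the family $\alpha_s^t$ represents $c_ss$.

(b) The group $\Gamma$ permutes the spaces $\cH_{\gamma,\vec\pi}$, with finite
orbits. For each orbit, let $B$ be the space of invariant vectors in the sum of
its members. Then $\cH^\Gamma$ is the orthogonal sum of the spaces $B$. The group
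$\Gamma$ fixes $Z$ pointwise, so the vectors of one $B$ are homogeneous with common
characters. Gauge invariance is invariance under the Chevalley generators at each
vertex, and $\Gamma$ is generated by inner automorphisms and by diagram
automorphisms, which permute these generators. So $B$ is defined by linear
equations with rational coefficients, and it has a basis of rational states.

The scalar product of two such states is a constant in $\cM$, and hence rational.
The Gram--Schmidt process without normalization therefore gives an orthogonal
basis of $B$ made of rational states. After rescaling, (a) gives an orthogonal
basis $\{v\}$ of $\cH^\Gamma$ in which each $v$ is represented by a family
$\alpha_v^t$.

Let $U\subset\mathcal L$ be measurable. The set $\{t:\alpha_v^t\in U\}$ is countable
or has countable complement, and which case occurs depends only on $U$ and $v$,
not on the representing family. Indeed, the sets $U$ with this property form a
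$\sigma$-algebra, and it contains the generating sets $\hat\psi^{-1}(I)$, with
$I\subset\mathbb C$ a Borel set. So the image of $dt$ is a probability measure
$m_v$ on $\mathcal L$ which depends only on $v$ and takes only the values $0$ and
$1$. Define
\[
m=\sum_v\|v\|^{-2}\,m_v .
\]
For $\psi\in\cH^\Gamma$, Parseval's identity gives
\[
\int_{\mathcal L}|\hat\psi|^2dm
=\sum_v\frac1{\|v\|^2}\int_0^1|\hat\psi(\alpha_v^t)|^2\,dt
=\sum_v\frac{|\langle v,\psi\rangle|^2}{\|v\|^2}=\|\psi\|^2 .
\]
Polarization gives the first identity in (\ref{Pl}). The second is the same
identity, since $\langle\psi',T_\alpha\rangle=\overline{\hat\psi'(\alpha)}$.

For surjectivity, let $F\in L^2(\mathcal L,m)$. It equals a constant $F_v$ almost
everywhere for $m_v$, and $\sum_v|F_v|^2/\|v\|^2<\infty$. The state
$\psi=\sum_vF_v\,v/\|v\|^2$ has $\hat\psi=F$ almost everywhere for each $m_v$, and
hence for $m$.

(c) An analytic diffeomorphism $\varphi$ acts unitarily on $\cH$, with
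$\varphi T_\alpha=T_{\varphi(\alpha)}$, and it permutes the spaces $B$. If $\alpha^t$
represents $v$, then $\varphi(\alpha^t)$ represents $\varphi v$. Hence
$\varphi_*m_v=m_{\varphi v}$. The stabilizer of $B$ acts on $B$ by permuting and
reversing the edges of its graph, and so through a finite group $H_B$. Choose one
$B$ in each orbit of the diffeomorphism group, with its basis $\{v\}$ from (b), and
form
\[
m_B=\frac1{|H_B|}\sum_{\varphi\in H_B}\sum_{v}\|v\|^{-2}\,m_{\varphi v}.
\]
This measure is invariant under the stabilizer, so it has a well-defined image on
every other space of the orbit. The integral of $|\hat\psi|^2$ against it is the
squared norm of the component of $\psi$ in $B$, because each $\{\varphi v\}$ is an
orthogonal basis of $B$. The sum of all these measures is invariant and satisfies
(\ref{Pl}).
\end{proof}

Neither the petals nor the simplicity of $G$ can be dropped from
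Theorem~\ref{two}. First, take $G=SU(2)$ and a graph consisting of one circle
$\beta$, and suppose that a measure on the loops $\beta^k$ satisfies (\ref{Pl}) for
the states on this graph. For $k\ge2$, the product of the transforms of
$\chi_{(k)}$ and $\chi_{(k-2)}$ equals $-1$ at $\beta^{\pm k}$ and vanishes at the
other powers. The two states are orthogonal, so $\beta^{\pm k}$ has measure zero.
This gives $\|\chi_{(2)}\|=0$, which is absurd.

Second, take $G=SO(4)$ in the vector representation. Each $T_\alpha$ is a product of
the Wilson loops of two independent $SU(2)$ connections. With
$f=\chi_{(2)}(g_\beta)$, the states $\psi_1=1\otimes1$, $\psi_2=f\otimes f$ and
$\psi_3=1\otimes f+f\otimes1$ lie in $\cH^\Gamma$. Their transforms are real and
satisfy $\hat\psi_3^{\,2}=4\hat\psi_1\hat\psi_2$. A measure with the property
(\ref{Pl}) would give $\|\psi_3\|^2=4\langle\psi_1,\psi_2\rangle=0$. So for $SO(4)$ no
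such measure exists.

These results concern the kinematical scalar product. The measures depend on a
choice of basis and are not $\sigma$-finite, as befits a non-separable Hilbert
space. The invariant measure of (c) is shown to give an isometry, and we do not
claim that this isometry is onto. Apart from the $SU(2)$ spin networks, we have
given no bound on the length of the loop which represents a state.

\end{document}
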